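# The 𝒞 operator of the Bender–Boettcher Hamiltonians exists and is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\nu>0$ we prove that the eigenfunctions of $H=p^2+x^2(ix)^\nu$ are complete and satisfy the indefinite Parseval identity on its largest natural domain. It follows that $H$ has exactly one operator $\mathcal C=e^Q\mathcal P$, and that $e^{-Q/2}He^{Q/2}$ is essentially self-adjoint with exactly the spectrum of $H$. This holds on the real line for $0<\nu<2$, and on the central rays of the Stokes wedges for all $\nu>0$. For confining $\mathcal{PT}$-symmetric polynomial potentials, we prove that $\mathcal C$ exists if and only if the spectrum is real and semisimple.

## 1. Introduction

$\mathcal{PT}$-symmetric quantum mechanics began with the family [1]
$$H=-\frac{d^2}{dx^2}+x^2(ix)^\nu .$$
On numerical evidence, Bender, Brody and Jones [2] assumed that its eigenfunctions satisfy
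$$\int\psi_n\psi_k\,dx=(-1)^n\delta_{nk},\qquad \sum_n(-1)^n\psi_n(x)\psi_n(y)=\delta(x-y).\tag{1}$$
They then defined $\mathcal C(x,y)=\sum\psi_n(x)\psi_n(y)$. Mostafazadeh [3], also assuming (1), identified $\mathcal C$ with $\eta_+^{-1}\mathcal P$ for a positive metric $\eta_+$. The expectation since then has been that $\mathcal C=e^Q\mathcal P$, and that $e^{-Q/2}He^{Q/2}$ is an ordinary Hamiltonian with the same energy levels. We prove this.

### Previous results

- The spectrum is real and positive (Dorey, Dunning and Tateo [4]; see Shin [5] for polynomial potentials). For polynomial potentials, Trinh [6] deduced the signs in (1) from simplicity of the eigenvalues.
- For $\nu=1$, Siegl and Krejčiřík [7] proved completeness, and showed that no bounded metric has a bounded inverse. Henry [8] showed that the spectral projections grow at the exponential rate $\pi/\sqrt3$. So the series in (1) cannot be treated as a basis expansion.
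- Completeness for all $0<\nu<2$ is sometimes quoted as known, for example in the introduction of [10]. The only argument I know is Keldysh's theorem, which cannot apply for $\nu>\sqrt5-1$. The resolvent grows faster than any power along rays with $0<|\arg\lambda|<\pi\nu/2$ (see [11]), and this sector is then too wide.
- Completeness is not enough. Kamuda, Kuzhel and Sudilovskaya [9] and Bagarello and Kużel [10] showed that a complete orthonormal sequence in a Krein space can be incomplete in every associated $\mathcal{CPT}$ inner product. Sequences without this defect are called *of the first type*. It is conjectured in [10] that the eigenfunctions of Hamiltonians with unbroken $\mathcal{PT}$ symmetry are of the first type. I know of no earlier proof, even for $p^2+ix^3$.

### Setting

Fix $\nu>0$ and put
$$N=\nu+2,\qquad m=\tfrac N2+1>2,\qquad \rho=\tfrac mN\in(\tfrac12,1).$$
We use the contour $x(s)$, $s\in\mathbb R$, given by
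$$ix(s)=|s|e^{i\beta\operatorname{sgn}s},\qquad \frac\pi N<\beta<\frac{2\pi}N,\qquad \beta\le\frac\pi2 .\tag{2}$$
The choice $\beta=\pi/2$ is the real line, and is allowed for $0<\nu<2$. The choice $\beta=\pi/m$ gives the centres of the Stokes wedges of [1], and is allowed for every $\nu>0$.

The Hilbert space is $L^2(\mathbb R,ds)$, with inner product linear in the first argument. The domain of $H=-d^2/dx^2-(ix)^N$ consists of those $u\in L^2$ for which $u$ and $du/dx$ are locally absolutely continuous and $Hu\in L^2$. Put
$$\Theta f(s)=\overline{f(-s)},\qquad Jf(s)=x'(-s)f(-s),$$
$$(f,g)=\int fg\,dx,\qquad [f,g]=(f,\Theta g)=\langle Jf,g\rangle .$$
Then $J=J^*=J^{-1}$, and $J$ commutes with $\Theta$. On the real line, $J=\mathcal P$ and $\Theta=\mathcal{PT}$.

An operator $H$ is *$J$-self-adjoint* if $JH$ is self-adjoint. We write $R(\lambda)=(H-\lambda)^{-1}$.

**Definition.** A *$\mathcal C$ operator* for $H$ is an operator $\mathcal C=e^QJ$ such that $Q$ is self-adjoint, $JQJ=-Q$, and $R(\lambda)\mathcal C\subset\mathcal CR(\lambda)$ for all $\lambda$ in the resolvent set.

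Such an operator is an involution of its domain, and $J\mathcal C=e^{-Q}$ is positive.

### Results

**Theorem 1.** *Let $\nu>0$ and let $\beta$ satisfy (2). Then $H$ is $J$-self-adjoint with compact resolvent, and the following hold.*

**(a)** *The eigenvalues $0<E_0<E_1<\cdots$ are algebraically simple. The eigenfunctions can be normalized by $\Theta\psi_n=\psi_n$ and $[\psi_n,\psi_k]=(-1)^n\delta_{nk}$. Then*
$$\log\|\psi_n\|^2=\pi n\cot(\pi/N)+O(\log n).$$

**(b)** *The $\psi_n$ are complete. There is $p>\rho$ such that every compactly supported $f\in\operatorname{Dom}H$ satisfies*
$$f=\lim_{t\downarrow0}\sum_n(-1)^ne^{-tE_n^p}[f,\psi_n]\,\psi_n\quad\text{in }L^2 .$$

**(c)** *Let $\mathcal F=\{f\in L^2:\sum|[f,\psi_n]|^2<\infty\}$. For all $f,g\in\mathcal F$,*
$$[f,g]=\sum_n(-1)^n[f,\psi_n]\,\overline{[g,\psi_n]} .$$

**(d)** *$H$ has exactly one $\mathcal C$ operator $e^QJ$. It satisfies $\mathcal C\psi_n=(-1)^n\psi_n$ and $\operatorname{Dom}e^{-Q/2}=\mathcal F$. The vectors $e_n=e^{-Q/2}\psi_n$ form an orthonormal basis of $L^2$. The operator $e^{-Q/2}He^{Q/2}$ is essentially self-adjoint. Its closure $h$ satisfies $he_n=E_ne_n$ and commutes with $J$ and $\Theta$. The operator $Q$ is unbounded above and below.*

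**(e)** *If $0\ne f\in L^2$ has compact support, then $[f,\psi_n]$ is not polynomially bounded in $n$. In particular, no compactly supported state has finite $\mathcal{CPT}$ norm.*

Parts (b), (c) and (e) determine the meaning of the completeness relation in (1). It diverges as a series of distributions, it is Abel summable to $\delta(x-y)$, and it holds exactly on states of finite $\mathcal{CPT}$ norm.

The second theorem is a version of the general $\mathcal{CPT}$ theorem of [3] that needs no basis assumption.

**Theorem 2.** *Let $J=J^*=J^{-1}$ act on any Hilbert space, and let $H$ be $J$-self-adjoint. Suppose that, for some $\rho>0$:*

1. *the resolvent of $H$ is compact, with singular values $O(j^{-1/\rho})$;*
2. *$\|R(\lambda)\|=O(|\lambda|^{-1})$ at infinity on finitely many, and at least two, non-real rays that cut the plane into sectors of opening less than $\pi/\rho$.*

*Then $H$ has a $\mathcal C$ operator if and only if all its eigenvalues are real and semisimple. In that case $\mathcal C=e^QJ$ can be chosen so that $e^{-Q/2}$ maps a system of eigenvectors onto an orthonormal basis and $e^{-Q/2}He^{Q/2}$ is essentially self-adjoint. If the eigenvalues are simple, $\mathcal C$ is unique.*

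*The hypotheses hold, with $J=\mathcal P$, for $-\nabla^2+V$ on $L^2(\mathbb R^d)$ when $V$ is a polynomial with $\overline{V(-x)}=V(x)$ and either*

- *$d=1$ and $V$ has odd degree at least $3$, or*
- *$V$ is nonconstant and its top-degree part is positive away from the origin.*

For example, Theorem 2 applies to $p^2+x^2+igx^3$ for every real $g$, since its eigenvalues are real and simple [12].

The new results are Theorem 1(b)–(e), apart from completeness and summability in the range of Keldysh's theorem, and Theorem 2. They prove the conjecture of [10] for both classes of operators. Part (a) rests on the known argument of [4], and we prove it because we need the resulting formulas.

The idea of finding useful rays inside the sector of resolvent growth appears, for half-line problems, in Savchuk and Shkalikov [13] and Tumanov [14]. Here the rays come from a flux identity and a convexity argument.

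## 2. From Parseval's identity to 𝒞

**Proposition 3.** *Let $H$ be any $J$-self-adjoint operator with compact resolvent.*

*(i) If $H$ has a $\mathcal C$ operator, its eigenvalues are real and semisimple.*

*(ii) Let $(\psi_n)$ be a complete system with $H\psi_n=E_n\psi_n$, $E_n\in\mathbb R$, and $[\psi_n,\psi_k]=\sigma_n\delta_{nk}$, $\sigma_n=\pm1$. Define $\mathcal F$ as in Theorem 1, and suppose that*
$$[f,f]=\sum_n\sigma_n|[f,\psi_n]|^2\qquad(f\in\mathcal F).\tag{3}$$
*Then $H$ has a $\mathcal C$ operator $e^QJ$ with $\mathcal C\psi_n=\sigma_n\psi_n$ and $\operatorname{Dom}e^{-Q/2}=\mathcal F$. The vectors $e_n=e^{-Q/2}\psi_n$ form an orthonormal basis, and $Je_n=\sigma_ne_n$. The closure of $e^{-Q/2}He^{Q/2}$ is the self-adjoint operator $h$ with $he_n=E_ne_n$. If the eigenvalues are simple, there is no other $\mathcal C$ operator.*

*Proof.* (i) A $\mathcal C$ operator is closed, so $\Pi\mathcal C\subset\mathcal C\Pi$ for every Riesz projection $\Pi$. The space $\Pi(\operatorname{Dom}\mathcal C)$ is dense in the finite-dimensional space $X=\operatorname{Ran}\Pi$, and so equals $X$. Hence $\mathcal C$ acts in $X$ and commutes with $H|_X$. It follows that $H|_X$ is symmetric for the positive definite form $[\mathcal C\,\cdot,\cdot]$.

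(ii) Define $S:\mathcal F\to\ell^2$ by $(Sf)_n=\sigma_n[f,\psi_n]$. This operator is closed, densely defined and injective. It sends the $\psi_n$ to the standard basis.

*The span of the $\psi_n$ is a core for $S$.* Let $f\in\mathcal F$ be orthogonal to this span in the graph inner product. Then
$$[Jf,\psi_n]=\langle f,\psi_n\rangle=-(Sf)_n,$$
so $Jf\in\mathcal F$. The polarized form of (3) gives $\|f\|^2=[Jf,f]=-\|Sf\|^2$. Hence $f=0$. (A similar computation is used for Schauder bases in [10].)

*The metric.* Put $\eta=S^*S$. It is self-adjoint, nonnegative and injective. Also $\operatorname{Dom}\eta^{1/2}=\mathcal F$, and
$$\eta\psi_n=\sigma_nJ\psi_n.\tag{4}$$
The vectors $e_n=\eta^{1/2}\psi_n$ are orthonormal. By the core property their span is dense in $\operatorname{Ran}\eta^{1/2}$, so they form a basis.

*No other nonnegative self-adjoint operator $\eta'$ satisfies (4).* Indeed, the vectors $\eta'^{1/2}\psi_n$ are orthonormal, and
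$$\langle\eta'^{1/2}f,\eta'^{1/2}\psi_n\rangle=(Sf)_n.$$
Bessel's inequality gives $\operatorname{Dom}\eta'^{1/2}\subset\mathcal F$. The closed forms of $\eta$ and $\eta'$ agree on a core of the first, so the second extends the first. Thus the forms coincide.

The operator $J\eta^{-1}J$ satisfies (4), so it equals $\eta$. Therefore $Q=-\log\eta$ satisfies $JQJ=-Q$, and
$$Je_n=\eta^{-1/2}J\psi_n=\sigma_ne_n.$$
Put $\mathcal C=J\eta=e^QJ$.

*Commutation.* We have $(SR(\lambda)f)_n=(Sf)_n/(E_n-\lambda)$. So, for $f\in\operatorname{Dom}\eta$ and $g\in\mathcal F$,
$$\langle SR(\lambda)f,Sg\rangle=\langle Sf,SR(\bar\lambda)g\rangle=\langle R(\bar\lambda)^*\eta f,g\rangle .$$
Since $R(\bar\lambda)^*=JR(\lambda)J$, this says that $\mathcal CR(\lambda)f=R(\lambda)\mathcal Cf$.

*The operator $h$.* Because $[Hf,\psi_n]=E_n[f,\psi_n]$, the operator $\eta^{1/2}H\eta^{-1/2}$ on its natural domain is a restriction of $h$. That domain contains every $e_n$, so the closure is $h$.

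*Uniqueness.* Suppose the eigenvalues are simple and $\mathcal C'$ is a $\mathcal C$ operator. The proof of (i) gives $\mathcal C'\psi_n=\pm\psi_n$, and positivity forces the sign $\sigma_n$. Thus $J\mathcal C'$ satisfies (4) and equals $\eta$. ∎

## 3. Growth of resolvents and proof of Theorem 2

Let $F$ be meromorphic in a sector, with values in a Banach space. Say that $F$ has *growth $\le\rho$* if, for each $\varepsilon>0$,
$$\sup_{|\lambda|=r}\|F(\lambda)\|\le\exp(r^{\rho+\varepsilon})$$
for all $r$ outside a set of finite measure. Sums and products preserve this property. We use two classical facts.

**(G)** If the resolvent of $H$ has singular values $O(j^{-1/\rho})$, then $R(\lambda)$ has growth $\le\rho$. This follows from the Carleman determinant estimate [15, §XI.9] and the minimum modulus theorem [16, §8.71].

Under the same hypothesis, $\sum g_n/(E_n-\lambda)$ has growth $\le\rho$ whenever $(g_n)\in\ell^1$. To see this, omit the radii within $(1+|E_n|)^{-\rho-1}$ of $|E_n|$.

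**(PL)** Let $F$ be holomorphic in a sector of opening less than $\min(\pi/\rho,2\pi)$, continuous on its closure, and of growth $\le\rho$. If $F=O(|\lambda|^K)$ at infinity on both sides, with $K\in\mathbb R$, then the same holds throughout the sector. This is the Phragmén–Lindelöf theorem [16, §5.61], whose proof uses the growth bound only on a sequence of arcs.

*Proof of Theorem 2.* Necessity is Proposition 3(i).

Suppose the eigenvalues are real and semisimple. The Riesz projections are then $J$-self-adjoint, so $[\cdot,\cdot]$ is nondegenerate on each eigenspace. Choose bases $(\psi_n)$ of the eigenspaces with $[\psi_n,\psi_k]=\sigma_n\delta_{nk}$.

If $[f,\psi_n]=0$ for all $n$, then $R(\lambda)f$ is entire. It is $O(|\lambda|^{-1})$ by (PL), so $f=0$. This is Keldysh's completeness argument.

For $f\in\mathcal F$, put
$$G_f(\lambda)=[R(\lambda)f,f]-\sum_n\frac{\sigma_n|[f,\psi_n]|^2}{E_n-\lambda}.\tag{5}$$
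The poles cancel, so $G_f$ is entire, of growth $\le\rho$. It is $O(|\lambda|^{-1})$ on the given rays, and hence vanishes by (PL).

Along one of these rays, $-\lambda R(\lambda)\to I$ strongly. Multiplying (5) by $-\lambda$ and using dominated convergence gives (3). Now apply Proposition 3(ii).

Finally, let $V$ be one of the stated polynomials, with top-degree part $V_0$ of degree $N$. The operator $H_0=-\nabla^2+V_0$ has the standard domain $W^{2,2}\cap\operatorname{Dom}|x|^N$. It is m-accretive in the first case and positive self-adjoint in the second.

The perturbation $V-V_0$ has $H_0$-bound zero. By a Neumann series, hypothesis 2's resolvent bound holds on every ray in the open left half-plane in the first case. In the second case it holds on every ray other than the positive axis.

The domain of $H$ is that of $-\nabla^2+|x|^N$, so Weyl's law gives hypothesis 1 with $\rho=d(\frac12+\frac1N)$. In the first case $\rho<1$, and the rays $\arg\lambda=\pm(\frac\pi2+\varepsilon)$ suffice. For $\lambda\ll0$ the operator $\mathcal P(H-\lambda)$ is symmetric and bijective, so $H$ is $\mathcal P$-self-adjoint. ∎

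## 4. The Bender–Boettcher resolvent

From now on, $H$ and $\rho$ are as in Theorem 1.

### 4.1 The subdominant solution

We use the following standard facts about
$$y''=(z^N+\mu)y,\qquad|\arg z|<\pi .$$
See [4], [17, Ch. 6], and, for integer $N$, [18].

There is a unique solution $y(z,\mu)$ with
$$y\sim z^{-N/4}e^{-z^m/m},\qquad y'\sim-z^{N/4}e^{-z^m/m}\tag{6}$$
as $z\to\infty$ in closed subsectors of $|\arg z|<3\pi/(2m)$. It is entire in $\mu$, and real for $z>0$ and real $\mu$.

The functions $D(\mu)=y(0,\mu)$ and $D_1(\mu)=-y'(0,\mu)$ are entire of order $\rho$. Uniformly in $|\arg\mu|\le\pi-\varepsilon$,
$$D(\mu)\sim\mu^{-1/4}e^{c\mu^\rho},\qquad D_1(\mu)\sim\mu^{1/4}e^{c\mu^\rho},\tag{7}$$
where $c=\int_0^\infty(\sqrt{t^N+1}-t^{N/2})\,dt>0$.

These facts do not require integer $N$. Formula (7) is the Liouville–Green approximation on $z\ge0$: with $q=z^N+\mu$, the error integral $\int_0^\infty|q^{-1/4}(q^{-1/4})''|\,dz$ is $O(|\mu|^{-\rho})$ by scaling. The order bound follows from the same approximation on $z^N\ge2|\mu|$ and Gronwall's inequality on the remaining interval.

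Let $d_j\asymp j^{1/\rho}$ be the eigenvalues of the positive Dirichlet operator $A_0=-d^2/ds^2+s^N$ on $(0,\infty)$. Hadamard's theorem gives
$$D(\mu)=D(0)\prod_j(1+\mu/d_j),\qquad D(0)>0 .$$

Put $w=ix$ and $\omega=e^{i\pi/m}$. The equation $Hu=\lambda u$ becomes $u_{ww}=(w^N+\lambda)u$. It has the solutions
$$y_k(w,\lambda)=\omega^{k/2}y(\omega^{-k}w,\omega^{2k}\lambda),\qquad k=0,\pm1 .$$
By (6), their Wronskians in $w$ satisfy $W[y_0,y_{\pm1}]=\pm2i$. Hence $y_1+y_{-1}=T(\lambda)y_0$, where $T=W[y_{-1},y_1]/(2i)$ is entire. Setting $w=0$ gives
$$TD=Y_++Y_-,\qquad Y_\pm(\lambda)=\omega^{\pm1/2}D(\omega^{\pm2}\lambda).\tag{8}$$
The zeros of $Y_+$ are $\zeta_j=d_je^{i(\pi-2\pi/m)}$, which lie in the upper half-plane. The zeros of $Y_-$ are the $\bar\zeta_j$.

Put $\tau=\beta-\pi/m$. By (2), $|\tau|<\pi/(2m)$. So $y_{\pm1}$ spans the square-integrable solutions on $\pm s>0$.

Define $\chi_\lambda=y_{\pm1}/Y_\pm$ on $\pm s>0$. Then $\chi_\lambda(0)=1$ and $\Theta\chi_\lambda=\chi_{\bar\lambda}$. With $\mu=\omega^2\lambda$,
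$$\chi_\lambda(s)=\frac{y(se^{i\tau},\mu)}{D(\mu)}\quad(s>0),\qquad M(\lambda):=\frac{d\chi_\lambda}{dx}(0+)=-i\omega^{-1}\frac{D_1(\mu)}{D(\mu)} .$$
The jump of the derivative at the origin is
$$\Delta(\lambda):=\frac{d\chi_\lambda}{dx}(0-)-\frac{d\chi_\lambda}{dx}(0+)=-M(\lambda)-\overline{M(\bar\lambda)}=\frac{2T}{Y_+Y_-}.$$
By (7), along every ray with $|\arg(-\lambda)|<2\pi/m$,
$$M(\lambda)\sim-\sqrt{-\lambda},\qquad\Delta(\lambda)\sim2\sqrt{-\lambda}.\tag{9}$$

Integration by parts on $z>0$ gives $D_1\bar D=\int_0^\infty(|y'|^2+(z^N+\mu)|y|^2)\,dz$. Therefore, for $\lambda\le0$,
$$\Delta(\lambda)=\frac{2\sin(\pi/m)}{|D(\mu)|^2}\int_0^\infty\big(|y'|^2+(z^N-\lambda)|y|^2\big)\,dz>0.\tag{10}$$

### 4.2 Decoupling at the origin

On $s>0$, the differential expression for $H$ is
$$\ell=-e^{ia}\partial_s^2+e^{ib}s^N,\qquad a=\pi-2\beta\in[0,\pi),\quad b=N\beta-\pi\in(0,\pi).$$
Statements on $s<0$ follow by applying $\Theta$.

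Let $A$ be the direct sum of the two half-line operators with Dirichlet condition at $0$, and put $R_A(\lambda)=(A-\lambda)^{-1}$. The numbers $1,e^{ia},e^{ib}$ lie in a sector of opening less than $\pi$, so the form of $\ell$ is coercive.

By the Lax–Milgram lemma, each half of $A^{-1}$ has the form $A_0^{-1/2}XA_0^{-1/2}$ with $X$ bounded. Its singular values are therefore $O(j^{-1/\rho})$. Since $Y_\pm(0)\ne0$, this form realization is also the maximal Dirichlet realization. Its spectrum consists of the zeros of $Y_+Y_-$.

For $u=R_A(\lambda)f$, Green's formula gives $u_x(0+)-u_x(0-)=(f,\chi_\lambda)$. Matching derivatives at $0$, we obtain, wherever $TY_+Y_-\neq0$,
$$R(\lambda)f=R_A(\lambda)f+U_f(\lambda)\chi_\lambda,\qquad U_f(\lambda):=(R(\lambda)f)(0)=\frac{(f,\chi_\lambda)}{\Delta(\lambda)}.\tag{11}$$

By (10), this applies at $\lambda=0$. Thus $H^{-1}$ is a rank-one perturbation of $A^{-1}$, and $R$ has growth $\le\rho$ by (G). So does $U_f$, because evaluation at $0$ is bounded in the graph norm of $H$.

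Integration by parts shows that $JH$ is symmetric. It is bijective, and therefore self-adjoint. The eigenvalues of $H$ are the zeros of $W[y_{-1},y_1]$, that is, of $T$.

**Lemma 4.** *The norms $\|R_A(\lambda)\|$ and $\|\chi_\lambda\|$ are polynomially bounded on $\mathbb R$. Also $\|R(\lambda)\|=O(|\lambda|^{-1})$ as $\lambda\to-\infty$.*

*Proof.* If $u,f\in L^2(0,\infty)$ and $(\ell-\lambda)u=f$, then
$$e^{ia}\|u'\|^2+e^{ib}\|s^{N/2}u\|^2-\lambda\|u\|^2=\langle f,u\rangle-e^{ia}u'(0)\overline{u(0)}.\tag{12}$$

Let $u(0)=0$ and $\lambda\in\mathbb R$. Since $\sin a\ge0$ and $\sin b>0$, the imaginary part gives $\|s^{N/2}u\|^2\lesssim\|f\|\|u\|$. Then (12) gives $\|u'\|^2\le|\lambda|\|u\|^2+O(\|f\|\|u\|)$. Insert both bounds in
$$\|u\|^2\le\varepsilon^2\|u'\|^2+\varepsilon^{-N}\|s^{N/2}u\|^2,\qquad \varepsilon^{-2}=2(1+|\lambda|).$$
The result is $\|R_A(\lambda)\|\lesssim(1+|\lambda|)^{N/2}$. The identity $\chi_\lambda=\chi_0+\lambda R_A(\lambda)\chi_0$ then bounds $\chi_\lambda$.

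For $\lambda<0$, the modulus of the left side of (12) is $\gtrsim|\lambda|\|u\|^2$. This gives $\|R_A(\lambda)\|\lesssim|\lambda|^{-1}$. With (9), it also gives $\|\chi_\lambda\|^2\lesssim|\lambda|^{-1/2}$. Now use (9) and (11). ∎

### 4.3 Proof of Theorem 1(a)

The function
$$B=\frac{Y_+}{Y_-}=\omega\prod_j\frac{1-\lambda/\zeta_j}{1-\lambda/\bar\zeta_j}$$
has modulus less than $1$ in the upper half-plane and greater than $1$ in the lower. By (8), the zeros of $T$ are real. This is the argument of [4]. By (10), they are positive.

For real $\lambda$, write $Y_+=|Y_+|e^{i\alpha(\lambda)}$, with $\alpha$ continuous and $\alpha(0)=\pi/(2m)$. Then
$$\alpha'(\lambda)=\sum_j\frac{\operatorname{Im}\zeta_j}{|\lambda-\zeta_j|^2}>0.$$
Put $\kappa=c\cos^2(\pi/N)>0$. As $\lambda\to+\infty$, formula (7) and Cauchy's estimates give
$$\alpha=c\sin(2\pi/N)\lambda^\rho+O(1),\qquad\alpha'\asymp\lambda^{\rho-1},\qquad D|Y_+|\sim\lambda^{-1/2}e^{2\kappa\lambda^\rho}.\tag{13}$$
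By (8), for $\lambda\ge0$,
$$\Delta=\frac{4\cos\alpha}{D|Y_+|}.\tag{14}$$

So the eigenvalues are determined by $\alpha(E_n)=(n+\frac12)\pi$, $n\ge0$, and they are simple zeros of $\Delta$. By (11), the Riesz projection at $E_n$ is
$$\Pi_n=-\frac{(\,\cdot\,,\chi_{E_n})}{\Delta'(E_n)}\chi_{E_n}.$$
It has rank one. Since $\Pi_n\chi_{E_n}=\chi_{E_n}$,
$$[\chi_{E_n},\chi_{E_n}]=-\Delta'(E_n)=(-1)^n\frac{4\alpha'}{D|Y_+|}(E_n).$$
We therefore take $\psi_n=\psi_n(0)\chi_{E_n}$, where
$$\psi_n(0)=\Big(\frac{D|Y_+|}{4\alpha'}(E_n)\Big)^{1/2}=\exp\big(\kappa E_n^\rho+O(\log n)\big).\tag{15}$$
Then $\Pi_nf=(-1)^n[f,\psi_n]\psi_n$, and the stated normalization holds.

Lemma 4 bounds $\|\chi_{E_n}\|$ above by a power of $n$. The inequality $1=\chi_{E_n}(0)\lesssim(1+E_n)\|\chi_{E_n}\|$ bounds it below by a power of $n$. Finally, (13) gives $2\kappa E_n^\rho=\pi n\cot(\pi/N)+O(1)$. ∎

## 5. The key estimate

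The critical half-angle for (PL) is
$$\vartheta_*=\frac\pi{2\rho}=\pi-\frac\pi m .$$
The norm of the resolvent may be very large on rays just inside this angle. We show that the resolvent nevertheless behaves well there on compactly supported functions.

**Lemma 5.** *There is $\vartheta\in(\pi/2,\vartheta_*)$ such that, on the rays $\arg\lambda=\pm\vartheta$:*

*(i) $U_f(\lambda)$ is bounded for every $f\in L^2$;*

*(ii) $\|R(\lambda)f\|=O(|\lambda|^{-1})$ for every compactly supported $f\in L^2$.*

*Proof.* **Step 1: a weighted bound.** Fix $\mu$. For $|t|\le\pi/(2m)$, put
$$I(t)=\int_0^\infty|y(se^{it},\mu)|^2\exp\!\big(\tfrac2ms^m\cos mt\big)\,ds .$$
Let $g(z)=y(z,\mu)e^{z^m/m}$ and $\Phi(\xi)=e^{\xi/2}g(e^\xi)$. Then $I(t)=\int_{\mathbb R}|\Phi(u+it)|^2du$.

By (6) and $N>2$, the function $\Phi$ decays exponentially at both ends of the strip $|\operatorname{Im}\xi|\le\pi/(2m)$. Shifting the contour and using Plancherel's theorem gives $I(t)=\int e^{-2tk}|\hat\Phi(k)|^2dk$. Hence $I$ is convex.

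At $t=\pm\pi/(2m)$ the weight equals $1$, and $v(s)=y(se^{it},\mu)$ solves $v''=(-s^N+\omega^{\pm1}\mu)v$. Therefore
$$(\operatorname{Im}\bar vv')'=\operatorname{Im}(\omega^{\pm1}\mu)\,|v|^2 .$$
By (6), $|vv'|\to1$ at infinity. Integrating this identity and using convexity, we get
$$I(\tau)\le\frac{1+|D(\mu)D_1(\mu)|}{\min_\pm|\operatorname{Im}(\omega^{\pm1}\mu)|}.\tag{16}$$

**Step 2: choice of the rays.** Define positive constants by
$$\delta_0=\frac\pi{2m}-|\tau|,\qquad k=\sin\frac{\delta_0}2,\qquad(2\varepsilon)^N=\frac k2,\qquad c_1=\frac2m\varepsilon^m\cos m\tau .$$
Choose $\delta\in(0,\delta_0)$ so small that
$$c_2:=c_1-2c\sin(\rho\delta)>0,\qquad\vartheta:=\vartheta_*-\delta>\pi/2 .$$

On the rays $\arg\lambda=\pm\vartheta$, the principal argument $\gamma$ of $\mu=\omega^2\lambda$ equals $-\vartheta_*-\delta$ and $-\pi+3\pi/m+\delta$ respectively. Since $m>2$, both values satisfy
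$$|\gamma|\le\vartheta_*+\delta,\qquad|\gamma|+2|\tau|\le\pi-\delta_0 .\tag{17}$$
By avoiding finitely many values of $\delta$, we also ensure that the denominator in (16) is $\asymp|\lambda|$. Formula (9) holds on both rays.

In the remaining steps $\lambda$ is large and lies on these rays. By symmetry it suffices to work on $s>0$.

**Step 3: the tail.** Put $s_1=\varepsilon|\lambda|^{1/N}$. By (17), $\cos\rho\gamma\ge-\sin\rho\delta$. So (7) and (16) give
$$\int_{s_1}^\infty|\chi_\lambda|^2ds\le e^{-c_1|\lambda|^\rho}\frac{I(\tau)}{|D(\mu)|^2}\lesssim e^{-c_2|\lambda|^\rho}.\tag{18}$$

**Step 4: the initial interval.** The equation $(\ell-\lambda)u=f$ can be written
$$-u''+\big(\xi^2|\lambda|+e^{i(b-a)}s^N\big)u=e^{-ia}f,\qquad\xi=e^{i(\gamma+2\tau)/2}.$$
By (17), $\operatorname{Re}\xi\ge k$.

Let $\varphi$ equal $1$ on $[0,s_1]$, vanish beyond $2s_1$, and be linear in between. On its support, $s^N\le k|\lambda|/2$. Multiply the equation by $\bar\xi\varphi^2\bar u$, integrate, and take real parts:
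$$k\|\varphi u'\|^2+\tfrac k2|\lambda|\|\varphi u\|^2\le|u(0)u'(0)|+2\|\varphi u'\|\|\varphi'u\|+\|f\|\|\varphi u\| .$$
Hence
$$|\lambda|\|\varphi u\|^2\lesssim|u(0)u'(0)|+\int_{s_1}^\infty|u|^2ds+|\lambda|^{-1}\|f\|^2.\tag{19}$$

Take $u=\chi_\lambda$. Then (9), (18) and (19) give $\|\chi_\lambda\|^2\lesssim|\lambda|^{-1/2}$. By (9) and (11), this proves (i). It also shows that the rank-one term in (11) is $O(|\lambda|^{-1})$.

**Step 5: compact support.** Let $f$ vanish for $|s|\ge L$, and put $u=R_A(\lambda)f$. Then $u(0)=0$ and $|u'(0+)|\le\|f\|\|\chi_\lambda\|$. Gronwall's inequality on $[0,L]$ gives a constant $K$ such that
$$|u(L)|+|u'(L)|\le e^{K|\lambda|^{1/2}},\qquad|\chi_\lambda(L)|+|\chi_\lambda'(L)|\ge e^{-K|\lambda|^{1/2}}.$$

On $s\ge L$, the function $u$ is a multiple of $\chi_\lambda$. The factor therefore has modulus at most $e^{2K|\lambda|^{1/2}}$. Since $\rho>1/2$, formula (18) shows that $\int_{s_1}^\infty|u|^2ds$ decays faster than any power of $|\lambda|$. Now (19) gives $\|u\|=O(|\lambda|^{-1})$, which proves (ii). ∎

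## 6. Completeness: proof of Theorem 1(b)

Choose $p$ with $\rho<p<\pi/(2\vartheta)$. Let $\Gamma$ run from $\infty e^{-i\vartheta}$ to $0$ and then to $\infty e^{i\vartheta}$. Let $f\in\operatorname{Dom}H$ have compact support.

Since $R$ has growth $\le\rho$, we may close $\Gamma$ around the positive axis. This gives
$$S_tf:=\frac1{2\pi i}\int_\Gamma e^{-t\lambda^p}R(\lambda)f\,d\lambda=\sum_ne^{-tE_n^p}\Pi_nf .$$
The series converges absolutely, by part (a) and $E_n\asymp n^{1/\rho}$.

Put $g=(H+1)f$, which also has compact support. We have
$$R(\lambda)f=\frac{R(\lambda)g-f}{\lambda+1},\qquad\int_\Gamma\frac{e^{-t\lambda^p}}{\lambda+1}\,d\lambda=0 .$$
By Lemma 5(ii) and dominated convergence,
$$\lim_{t\downarrow0}S_tf=\frac1{2\pi i}\int_\Gamma\frac{R(\lambda)g}{\lambda+1}\,d\lambda .$$

The sector to the left of $\Gamma$ has opening less than $\pi$ and contains no spectrum. By (PL), $R(\lambda)g=O(|\lambda|^{-1})$ there. Closing the contour in that sector shows that the last expression equals $R(-1)g=f$.

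Such functions $f$ are dense in $L^2$, so the $\psi_n$ are complete. ∎

## 7. Parseval's identity: proof of Theorem 1(c) and (d)

The argument of Theorem 2 is not available, because $\|R(\lambda)\|$ may be large in too wide a sector. Instead we estimate $[R(\lambda)f,f]$ on the positive axis itself. There the exponential growth of $|U_f|^2$ is cancelled exactly by the exponential decay of $\Delta$.

**Lemma 6.** *If $[f,\psi_n]$ is polynomially bounded in $n$, there is $K$ such that*
$$|U_f(\lambda)\cos\alpha(\lambda)|\lesssim(1+\lambda)^Ke^{\kappa\lambda^\rho}\qquad(\lambda\ge0).$$

*Proof.* Put $\Lambda(\lambda)=(1+\lambda)^Ke^{\kappa\lambda^\rho}$. By (15), for large $K$ the numbers
$$g_n=(-1)^n[f,\psi_n]\,\psi_n(0)/\Lambda(E_n)$$
are absolutely summable. The function
$$\frac{U_f(\lambda)}{\Lambda(\lambda)}-\sum_n\frac{g_n}{E_n-\lambda}$$
is holomorphic in $|\arg\lambda|<\vartheta$, continuous on the closure, and of growth $\le\rho$.

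It is bounded on the two sides, by Lemma 5(i) and because $\operatorname{Re}\lambda^\rho\ge0$ there. Since $2\vartheta<\pi/\rho$, it is bounded throughout the sector.

Finally, $\alpha'$ is bounded on $[0,\infty)$, so $|\cos\alpha(\lambda)|\lesssim|\lambda-E_n|$ uniformly in $n$. The lemma follows. ∎

*Proof of (c).* Let $f\in\mathcal F$, and define $G_f$ by (5) with $\sigma_n=(-1)^n$. This function is entire, real on $\mathbb R$, and of growth $\le\rho$.

For real $\lambda$ outside the spectrum, (11) gives
$$[R(\lambda)f,f]=[R_A(\lambda)f,f]+\Delta(\lambda)|U_f(\lambda)|^2 .$$
The first term is polynomially bounded by Lemma 4. By (13) and (14),
$$|\Delta(\lambda)|\lesssim(1+\lambda)^{1/2}e^{-2\kappa\lambda^\rho}\qquad(\lambda\ge0).$$
So Lemma 6 shows that $\Delta|U_f|^2\cos^2\alpha$ is polynomially bounded on $[0,\infty)$. The series in (5), multiplied by $\cos\alpha$, is bounded there. Hence $G_f\cos^2\alpha$ is polynomially bounded on $[0,\infty)$. By Lemma 4, $G_f(\lambda)\to0$ as $\lambda\to-\infty$.

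On the real axis, $|1+B|=2|\cos\alpha|$. In the upper half-plane, $B$ is holomorphic and $|B|\le1$. Since $\rho<1$, (PL) shows that $(1+B)^2G_f$ is polynomially bounded in that half-plane.

Keeping only the first factor of $B$, we have
$$|1+B|\ge1-\Big|\frac{\lambda-\zeta_1}{\lambda-\bar\zeta_1}\Big|\ge\frac{2\operatorname{Im}\lambda\,\operatorname{Im}\zeta_1}{|\lambda-\bar\zeta_1|^2}.$$
Thus $|\operatorname{Im}\lambda|^2|G_f(\lambda)|$ is polynomially bounded in the upper half-plane, and by reflection in all of $\mathbb C$.

On the circle $|\lambda|=r$ we have $|\lambda^2-r^2|=2r|\operatorname{Im}\lambda|$. The maximum principle, applied to $(\lambda^2-r^2)^2G_f$, therefore bounds $G_f$ on $|\lambda|\le r/2$ by a power of $r$. So $G_f$ is a polynomial. It tends to $0$ at $-\infty$, and hence $G_f\equiv0$.

Multiply (5) by $-\lambda$ and let $\lambda\to-\infty$. Lemma 4 gives $-\lambda R(\lambda)\to I$ strongly, and (3) follows. Polarization gives (c). ∎

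*Proof of (d).* Parts (a)–(c) supply the hypotheses of Proposition 3(ii).

The operator $\Theta\eta\Theta$ also satisfies (4), so it equals $\eta$. Hence $\Theta e_n=e_n$. Together with $Je_n=(-1)^ne_n$, this shows that $h$ commutes with $\Theta$ and $J$.

By (a), $\|e^{Q/2}e_n\|=\|\psi_n\|\to\infty$, so $Q$ is unbounded above. Since $JQJ=-Q$, it is also unbounded below. ∎

## 8. No localized states: proof of Theorem 1(e)

Suppose that $f$ has compact support and that $[f,\psi_n]$ is polynomially bounded. We show that $f=0$.

Let $u_\lambda$ and $v_\lambda$ solve the homogeneous equation on the contour, with value and $x$-derivative at the origin equal to $(1,0)$ and $(0,1)$ respectively. The functions $(f,u_\lambda)$ and $(f,v_\lambda)$ are entire in $\lambda$ and are $O(e^{K|\lambda|^{1/2}})$ for some $K$. Put
$$F(\lambda)=(f,u_\lambda)+M(\lambda)(f,v_\lambda).$$

We have $\chi_\lambda=u_\lambda+Mv_\lambda$ on $s>0$, and $\chi_\lambda=u_\lambda+(M+\Delta)v_\lambda$ on $s<0$. Therefore
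$$F=\Delta U_f-\Delta\int_{s<0}fv_\lambda\,dx .$$
By (13), (14) and Lemma 6, $F(\lambda)=O(e^{-\kappa\lambda^\rho/2})$ as $\lambda\to+\infty$.

Fix $q\in(\frac12,\rho)$. Choose a closed sector of opening $\pi/q<2\pi$ that has the positive axis in its interior and avoids the ray $\arg\lambda=\pi-2\pi/m$. By (7), $M$ is holomorphic and polynomially bounded in this sector.

Map the sector onto $\operatorname{Re}z\ge0$ by a rotation followed by the $q$-th power. For $1/(2q)<q'<1$, the function $\tilde F=Fe^{-z^{q'}}$ is bounded in this half-plane. Since $\rho/q>1$, it decays faster than every exponential along an interior ray.

For $t>0$, apply the Phragmén–Lindelöf theorem to $\tilde Fe^{tz}$, first on each side of that ray and then in the whole half-plane. This gives $|\tilde Fe^{tz}|\le\sup|\tilde F|$. Letting $t\to\infty$ shows that $F\equiv0$.

The function $M$ has a pole at every $\zeta_j$, because $D$ and $D_1$ have no common zero. So $(f,v_\lambda)$ vanishes at every $\zeta_j$. These points have exponent of convergence $\rho>\frac12$, while $(f,v_\lambda)$ has order at most $\frac12$. Hence $(f,v_\lambda)\equiv0$, and then $(f,u_\lambda)\equiv0$.

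Each $\psi_n$ is a linear combination of $u_{E_n}$ and $v_{E_n}$. Thus $[f,\psi_n]=0$ for all $n$, and (b) gives $f=0$. ∎
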